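\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The Christoffel-Minkowski problem for convex functions]{The Christoffel-Minkowski problem for convex functions under the Guan-Ma condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study entire convex solutions of $\sigma_k(D^2u)=f$ in $\R^n$ for $1\le k<n$, with no symmetry assumption. When $f^{-1/k}$ is convex and depends on more than $k$ variables, we give explicit necessary and sufficient conditions for solvability. One of them is an integral inequality at infinity that does not occur in the problem for convex bodies. We also prove regularity and uniqueness results.
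\end{abstract}

\maketitle

\section{Introduction}

The Christoffel-Minkowski problem for convex functions asks for a convex function $u:\R^n\to\R$ with prescribed $k$-th Hessian measure. For a measure with density $f$, this is the equation
\begin{equation}\label{E}
\sigma_k(D^2u)=f\quad\text{in }\R^n,
\end{equation}
where $1\le k\le n$ and $\sigma_k$ is the $k$-th elementary symmetric function of the eigenvalues. For $k=n$ it is the Monge-Amp\`ere equation; see Chou-Wang \cite{CW96} for entire solutions. For $k<n$, ellipticity no longer implies convexity, and the difficulty is to decide which $f$ admit a convex solution.

When $u$ is homogeneous of degree one, \eqref{E} is the classical problem of prescribing the $k$-th area measure of a convex body. Guan-Ma \cite{GM03} solved it for regular centred data such that $f^{-1/k}$ is convex. A homotopy assumption in their theorem was removed by Sheng-Trudinger-Wang \cite{STW04}; see also Bryan-Ivaki-Scheuer \cite{BIS23}. For recent variational approaches to general measures on the sphere, see Mussnig-Ulivelli \cite{MU26} and Xi \cite{Xi26}.

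Less is known without homogeneity. For constant $f$, rigidity results were obtained by Bao-Chen-Guan-Ji \cite{BCGJ03} and Zhou-Zhu \cite{ZZ26}. The closest work on existence is that of Mussnig-Ulivelli \cite{MU25}, who found explicit convex solutions of Hessian equations with radial data. We know of no counterpart of the Guan-Ma theorem for \eqref{E}.

In this paper we prove one, and it gives an exact criterion. Let $\vp=f^{-1/k}$ be positive and convex. Its first two asymptotic coefficients are
\[
\vp_\infty(x)=\lim_{t\to\infty}\frac{\vp(tx)}{t}\in[0,\infty],\qquad
\vp_0(x)=\lim_{t\to\infty}\big(\vp(tx)-t\vp_\infty(x)\big).
\]
The second is defined where the first is finite. It is a nonincreasing limit, so $-\infty\le\vp_0\le\vp(0)$. Let $E$ be the space of directions along which $\vp$ is constant, and put $r=n-\dim E$. Thus $\vp$ depends on exactly $r$ linear variables. We write $\bS^{r-1}$ for the unit sphere of $E^\perp$.

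\begin{theo}\label{T1}
Let $1\le k<n$, let $\vp$ be a positive convex function on $\R^n$ with $r>k$, and let $f=\vp^{-k}$. The following are equivalent.
\begin{enumerate}
\item[(i)] Eq. \eqref{E} has a convex solution in the sense of Hessian measures.
\item[(ii)] There is a measurable divergence-free field $T$ of symmetric matrices on $\R^n$ with $0\le T\le fI$ and $\tr T=(n-k)f$.
\item[(iii)] We have $0<\vp_\infty<\infty$ on $\bS^{r-1}$, and
\begin{align}
\int_{\bS^{r-1}}\theta\,\vp_\infty^{-k}\,d\theta&=0,\label{C1}\\
\int_{\bS^{r-1}}\vp_0\,\vp_\infty^{-k-1}\,d\theta&\ge0.\label{C2}
\end{align}
\end{enumerate}
\end{theo}

Condition \eqref{C1} is the classical centring condition for the asymptotic cone of $u$. Condition \eqref{C2} is an additional obstruction. For instance, if $\|\cdot\|$ is any norm and $t>-1$, then
\[
\sigma_k(D^2u)=\big(\sqrt{1+\|x\|^2}+t\big)^{-k}
\]
has an entire convex solution if and only if $t\ge0$, although the leading term at infinity does not depend on $t$. Condition (ii) shows that, in this class of data, solvability of the nonlinear problem is decided by a linear one.

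Our second result describes the solutions.

\begin{theo}\label{T2}
In Theorem \ref{T1}, suppose that $\vp$ is smooth, $r=n$, and {\rm (iii)} holds. Then every convex solution $u$ is smooth, $D^2u>0$, and the closure of $Du(\R^n)$ is a convex body determined by $\vp_\infty$ up to translation. If moreover $\vp_\infty$ is smooth on $\bS^{n-1}$ and $|x||D^2\vp(x)|$ is bounded, then $u$ is unique up to adding an affine function.
\end{theo}

We do not characterize arbitrary Hessian measures, and we do not treat $r\le k$. In that case any convex solution of $\det D^2v=f$ on $E^\perp=\R^r$ gives the solution $v+\frac12(x_{r+1}^2+\dots+x_k^2)$ of \eqref{E}, so one is led back to the Monge-Amp\`ere equation.

Section \ref{S2} states the known results that we use. Theorem \ref{T1} is proved in Section \ref{S3}, and Theorem \ref{T2} in Section \ref{S4}.

\section{Preliminaries}\label{S2}

We write $B_R$ for the ball of radius $R$ about the origin, $D$ for Euclidean derivatives, and $\nabla$ for covariant derivatives on a sphere.

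\subsection{Convex bodies and convex functions}
Our general references are \cite{Ro70,Sch14}. The function $\vp_\infty$ is convex, lower semicontinuous and positively homogeneous. If $\vp_\infty(e)=0$, then $\vp$ is nonincreasing in the direction $e$.

The Aleksandrov-Fenchel-Jessen theorem says that a convex body with interior points is determined up to translation by its $k$-th area measure. For a smooth support function $H$, this measure has density proportional to $\sigma_k(\nabla^2H+HI)$. The Aleksandrov-Fenchel inequalities give
\begin{equation}\label{AF}
\int_{\bS^d}H\sigma_k(\nabla^2H+HI)\le C_{d,k}\Big(\int_{\bS^d}\sigma_k(\nabla^2H+HI)\Big)^{\frac{k+1}{k}}.
\end{equation}

The next theorem is due to \cite{GM03,STW04} for $k<d$. For $k=d$ it is contained in the solution of the Minkowski problem \cite{CY76}.

\begin{theo}\label{GM}
Let $1\le k\le d$, and let $\Psi$ be a smooth positive support function on $\bS^d$ with $\int_{\bS^d}\xi\,\Psi^{-k}d\xi=0$. Then there is a smooth function $H$ with $\nabla^2H+HI>0$ and $\sigma_k(\nabla^2H+HI)=\Psi^{-k}$.
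\end{theo}

We also need the local Aleksandrov-Fenchel inequality, which goes back to Hilbert and Aleksandrov; see \cite{An97}. Here $\sigma_k^{ij}(b)=\partial\sigma_k/\partial b_{ij}$.

\begin{lem}\label{LAF}
Let $h$ be smooth on $\bS^d$ with $b=\nabla^2h+hI>0$. If $\phi$ is smooth and $\int\phi\,\sigma_k(b)=0$, then
\[
\int_{\bS^d}\phi\,\sigma_k^{ij}(b)(\nabla_{ij}\phi+\phi\delta_{ij})\le0,
\]
with equality only when $\phi$ is the restriction of a linear function.
\end{lem}

\subsection{The $k$-Hessian equation}
If smooth convex functions $u_j$ converge locally uniformly to $u$, then $\sigma_k(D^2u_j)\,dx$ converges weakly to a measure depending only on $u$. This is the $k$-th Hessian measure of $u$, and it is weakly continuous under locally uniform convergence of convex functions \cite{TW97}. We call $u$ a solution of \eqref{E} if this measure is $f\,dx$.

A $C^2$ function $v$ is \emph{admissible} if $\sigma_j(D^2v)\ge0$ for $1\le j\le k$.

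\begin{prop}\label{PDE}
Let $f$ be smooth and positive on $\R^n$.
\begin{enumerate}
\item[(a)] {\rm\cite{CNS85,TW97}} On a smooth, bounded, uniformly convex domain $\Omega$, the equation $\sigma_k(D^2v)=f$ has a smooth admissible solution with zero boundary values. If $u$ is a convex solution of \eqref{E}, then $|u-v|\le\max_{\partial\Omega}|u|$ in $\Omega$.
\item[(b)] {\rm\cite{CW01}} Smooth admissible solutions $v$ satisfy interior gradient estimates in terms of $\sup|v|$ and $f$. If $w$ is admissible, $w>v$ in a bounded domain $\Omega$, and $w=v$ on $\partial\Omega$, then
\[
(w-v)^4|D^2v|\le C\quad\text{in }\Omega.
\]
Here $C$ depends only on $n$, $k$, $\inf_\Omega f$, $\|f\|_{C^2(\overline\Omega)}$ and the $C^1$ norms of $v$ and $w$.
\item[(c)] {\rm\cite{BG09}} If $f^{-1/k}$ is convex, then the Hessian of a smooth convex solution has constant rank.
\end{enumerate}
\end{prop}

Part (c) is the constant rank theorem for $F(A,x)=-\sigma_k(A)^{-1/k}+\vp(x)$. Its structure condition holds because $F(A^{-1},x)=-(\sigma_n/\sigma_{n-k})^{1/k}(A)+\vp(x)$ is convex for $A>0$.

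\section{Existence of solutions}\label{S3}

We first derive the necessary conditions. A locally bounded matrix field $T$ is called divergence-free if $\int T^{ij}\partial_iX_j\,dx=0$ for every compactly supported Lipschitz vector field $X$.

\begin{lem}\label{L1}
In Theorem \ref{T1}, {\rm (i)} implies {\rm (ii)}. If {\rm (ii)} holds, there is a divergence-free symmetric matrix field $\overline T$ on $E^\perp=\R^r$ with $0\le\overline T\le fI$ and $\tr\overline T\ge(r-k)f$.
\end{lem}

\begin{proof}
Let $u_j$ be mollifications of a convex solution. The Newton tensor $T_j=(\sigma_{k+1}^{pq}(D^2u_j))$ is divergence-free \cite{Re73}. Its eigenvalues are obtained from $\sigma_k(D^2u_j)$ by setting one eigenvalue of $D^2u_j$ equal to zero. Since $D^2u_j\ge0$,
\[
0\le T_j\le\sigma_k(D^2u_j)I,\qquad \tr T_j=(n-k)\sigma_k(D^2u_j).
\]
A subsequence of $T_j\,dx$ converges weakly to a matrix-valued measure lying between $0$ and $fI\,dx$. Its density satisfies (ii).

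For the second claim we may assume $r<n$. Let $T'$ be the $E^\perp\times E^\perp$ block of $T$. Then $\tr T'\ge(n-k)f-(n-r)f$. Take a smooth compactly supported probability density $\zeta$ on $E$, and set
\[
\overline T_j(x)=\int_E T'(x,jy)\zeta(y)\,dy,\qquad x\in E^\perp.
\]
These fields satisfy the required bounds, because $f$ is constant along $E$. Testing $T$ with $\zeta(y/j)(X(x),0)$ shows that $\int\overline T_j^{pq}\partial_pX_q\,dx=O(1/j)$. Any local weak-$*$ limit of $\overline T_j$ is therefore divergence-free.
\end{proof}

Such a field behaves like a stationary varifold of dimension $r-k$. The first two steps of the next proof adapt the monotonicity formula and the convex hull property for varifolds \cite{Al72,Si83}.

\begin{lem}\label{L2}
Let $r=n$ and $m=n-k\ge1$. Suppose that $T$ is symmetric and divergence-free, with $0\le T\le fI$ and $\tr T\ge mf$. Then {\rm (iii)} holds.
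\end{lem}

\begin{proof}
Put $\theta=x/|x|$ and
\[
f_R(x)=R^kf(Rx),\quad T_R(x)=R^kT(Rx),\quad
\Theta(R)=R^{-m}\int_{B_R}f=\int_{B_1}f_R.
\]
As $R\to\infty$, we have $f_R\to\vp_\infty^{-k}$ pointwise, with values in $[0,\infty]$.

\emph{Step 1: monotonicity.} Testing with radial fields gives, for almost every $R$,
\[
m\int_{B_R}f\le\int_{B_R}\tr T=R\int_{\partial B_R}T(\theta,\theta).
\]
Hence
\begin{equation}\label{mono}
\Theta'(R)\ge R^{-m}\int_{\partial B_R}\big(f-T(\theta,\theta)\big)\ge0.
\end{equation}

\emph{Step 2: $\Theta$ is bounded.} The closed convex cone $\mathcal C=\{\vp_\infty=0\}$ contains no line, since $E=\{0\}$. So there are a unit vector $e_0$ and $\kappa\in(0,1]$ such that
\[
Z=\{x:\langle x,e_0\rangle\le\kappa|x|\}
\]
meets $\mathcal C$ only at the origin. On the compact set $Z\cap\bS^{n-1}$, the continuous functions $(\vp(t\theta)-\vp(0))/t$ increase to a positive limit. It follows that $\vp\ge\gamma(1+|x|)$ on $Z$ for some $\gamma>0$, and thus
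\begin{equation}\label{dom}
f_R(x)\le\gamma^{-k}|x|^{-k}\quad\text{on }Z.
\end{equation}

Let $\psi(x)=\frac{\kappa^2}{8}|x|^2-\langle x,e_0\rangle+1$ and $A=\{2\le\kappa|x|\le4\}$. Then $\psi<0$ on $A\setminus Z$, and $\psi\ge\frac12$ on $B_{1/2}$. Take a cutoff function $\eta\ge0$ supported in $B_{4/\kappa}$ and equal to $1$ on $B_{2/\kappa}$. Test $T_R$ with $\eta\psi_+D\psi$, and discard the nonnegative term containing $T_R(D\psi,D\psi)$. This gives
\[
\frac{m\kappa^2}{4}\int\eta\psi_+f_R\le\int\psi_+|T_R(D\eta,D\psi)|\le C\int_{A\cap Z}f_R.
\]
By \eqref{dom}, the right side is bounded independently of $R$. Therefore $\Theta(R)$ increases to a limit $\Theta_\infty\in(0,\infty)$.

\emph{Step 3: the first moment.} By \eqref{mono} and the integrability of $\Theta'$,
\[
\int_{B_1}\big(f_R-T_R(\theta,\theta)\big)\le\int_0^R(t/R)^m\Theta'(t)\,dt\longrightarrow0.
\]
Since $0\le f_RI-T_R\le f_RI$, we have $|f_R\theta-T_R\theta|^2\le f_R\,(f_R-T_R(\theta,\theta))$. Testing with $(1-|x|^2)_+$ times a constant vector gives $\int_{B_1}T_Rx\,dx=0$. The Cauchy-Schwarz inequality now yields
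\begin{equation}\label{mom}
\int_{B_1}xf_R\,dx\longrightarrow0.
\end{equation}

\emph{Step 4: the leading coefficient.} Suppose that the convex cone $\{\vp_\infty<\infty\}$ has empty interior. Then $f_R\to0$ almost everywhere, so $\int_{B_1\cap Z}f_R\to0$ by \eqref{dom} and $k<n$. But
\[
\int_{B_1}\langle x,e_0\rangle f_R\ge\frac{\kappa}{2}\int_{B_1\setminus B_{1/2}}f_R-2\int_{B_1\cap Z}f_R,
\]
and the right side tends to $\frac\kappa2(1-2^{-m})\Theta_\infty>0$. This contradicts \eqref{mom}. Hence the cone has interior points.

Next suppose that $\mathcal C$ contains a unit vector $e$. Then $f$ is nondecreasing in the direction $e$. If $\bar x$ is the reflection of $x$ in $e^\perp$, then
\[
\int_{B_1}\langle x,e\rangle f_R=\int_{B_1\cap\{\langle x,e\rangle>0\}}\langle x,e\rangle\big(f_R(x)-f_R(\bar x)\big)\,dx,
\]
and the last integrand is nonnegative. By \eqref{mom}, it tends to zero almost everywhere along a sequence. Thus $\vp_\infty(x)=\vp_\infty(\bar x)$ almost everywhere. Both sides are lower semicontinuous convex functions whose domains have interior points, so they agree everywhere. Then $-e\in\mathcal C$, which is impossible.

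Hence $\mathcal C=\{0\}$, and an estimate of the form \eqref{dom} holds on all of $\R^n$. Dominated convergence gives
\[
\Theta_\infty=\int_{B_1}\vp_\infty^{-k},\qquad\int_{B_1}x\,\vp_\infty^{-k}=0.
\]
The second identity is \eqref{C1}. It also shows that the convex cone $\{\vp_\infty<\infty\}$ lies in no half-space, so this cone is $\R^n$.

\emph{Step 5: the second coefficient.} Set
\[
J(t)=\int_{\bS^{n-1}}\Big(\vp(t\theta)^{-k}-\big(t\vp_\infty(\theta)\big)^{-k}\Big)d\theta.
\]
The inequality $\Theta(R)\le\Theta_\infty$ says that $\int_0^RJ(t)t^{n-1}dt\le0$ for all $R$. By convexity of $s\mapsto s^{-k}$,
\[
t^{k+1}J(t)\ge-k\int_{\bS^{n-1}}\big(\vp(t\theta)-t\vp_\infty(\theta)\big)\vp_\infty^{-k-1}d\theta.
\]
If \eqref{C2} fails, monotone convergence gives $J(t)\ge ct^{-k-1}$ for some $c>0$ and all large $t$. Since $n-k-2\ge-1$, we get $\int_0^RJ(t)t^{n-1}dt\to+\infty$, a contradiction.
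\end{proof}

We turn to sufficiency. The solution will be a limit of support functions of convex bodies in $\R^{n+1}$, restricted to distant hyperplanes. The task is to extend $\vp$ to centred data on $\bS^n$ without losing convexity. Condition \eqref{C2} is what makes this possible.

\begin{lem}\label{L3}
Let $1\le k<n$. Let $M\subset\R^n$ be a convex body with the origin in its interior, let $g\in C(M)$, and suppose that
\begin{equation}\label{rep}
\vp(x)=\max_{y\in M}\big(\langle x,y\rangle+g(y)\big)
\end{equation}
is positive. Assume \eqref{C1} and strict inequality in \eqref{C2}. Then there are $\gamma>0$, a sequence $\ve_j\downarrow0$, and smooth positive support functions $\Psi_j$ on $\bS^n$, extended homogeneously to points $(x,s)\in\R^n\times\R$, such that
\begin{enumerate}
\item[(a)] $\int_{\bS^n}\xi\,\Psi_j^{-k}d\xi=0$;
\item[(b)] $\Psi_j(x,s)\ge\gamma|x|$, and $\Psi_j(x,s)\to\vp_\infty(x)$ uniformly on $\bS^n$;
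\item[(c)] $\Psi_j(x,1/\ve_j)\to\vp(x)$ locally uniformly on $\R^n$.
\end{enumerate}
\end{lem}

\begin{proof}
Here $\vp_\infty$ is the support function of $M$, and $r=n$. Define
\[
\Phi(x,s)=\max_{y\in M}\big(\langle x,y\rangle+sg(y)\big).
\]
For almost every $\theta\in\bS^{n-1}$, the maximum defining $\Phi(\theta,0)$ is attained only at $y=D\vp_\infty(\theta)$. At such $\theta$, continuity of $g$ gives the two-sided derivative
\begin{equation}\label{der}
\partial_s\Phi(\theta,0)=g(D\vp_\infty(\theta))=\vp_0(\theta).
\end{equation}
Let $\nu$ be the probability measure on $\bS^{n-1}$ proportional to $\vp_\infty^{-k-1}d\theta$. By assumption, $a:=\int\vp_0\,d\nu>0$. Homogeneity, integration by parts and \eqref{C1} give
\[
\int_{\bS^{n-1}}D(\vp_\infty^{-k})\,d\theta=(n-1-k)\int_{\bS^{n-1}}\theta\,\vp_\infty^{-k}d\theta=0.
\]
That is, $\int D\vp_\infty\,d\nu=0$. Taking $y=D\vp_\infty(\theta)$ in the definition of $\Phi$ and averaging with respect to $\nu$, we obtain
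\begin{equation}\label{low}
\Phi(x,s)\ge as.
\end{equation}

For $z\in\R^n$ and $c\in[\frac32a,3a]$, consider the support function
\[
P_{z,c}(x,s)=\Phi(x,s)+c\max\{-s,0\}-\langle z,x\rangle.
\]
The function $P_{0,c}$ is positive away from the origin. For $s>0$ it equals $s\vp(x/s)$, for $s=0$ it equals $\vp_\infty(x)$, and for $s<0$ it is at least $\frac a2|s|$ by \eqref{low}. Hence there are $\gamma,\rho_0>0$ with
\begin{equation}\label{pos}
P_{z,c}(x,s)\ge2\gamma|(x,s)|\qquad\text{for }|z|\le\rho_0,\ c\in[\tfrac32a,3a].
\end{equation}
Put $\Psi(x,s)=P_{z,c}(x,\ve s)$, and split its moment as
\[
X(z,c)=\int_{\bS^n}x\,\Psi^{-k},\qquad Y(z,c)=\int_{\bS^n}s\,\Psi^{-k}.
\]
Fix a small $\rho\in(0,\rho_0]$. We claim that for all small $\ve$, the map $(X,Y)$ has a zero in the cylinder $\overline B_\rho\times[\frac32a,3a]$.

The function $|x|^{-k}$ is integrable on $\bS^n$, because $k<n$. By \eqref{pos}, as $\ve\to0$ the moment $X$ converges, uniformly on the cylinder, to a fixed positive multiple of
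\[
\int_{\bS^{n-1}}\theta\,\big(\vp_\infty-\langle z,\theta\rangle\big)^{-k}d\theta.
\]
By \eqref{C1} and the monotonicity of $s\mapsto s^{-k}$, this vector has positive inner product with $z$ when $z\ne0$. Thus, for small $\ve$,
\begin{equation}\label{side}
\langle X(z,c),z\rangle>0\qquad\text{for }|z|=\rho.
\end{equation}

For the vertical moment we use the coordinates $(\theta\cos\alpha,\pm\sin\alpha)$ on $\bS^n$. They give
\[
Y=\int_0^{\pi/2}\sin\alpha\,\cos^{n-k-1}\alpha\;G(\ve\tan\alpha)\,d\alpha,
\]
where
\[
G(t)=\int_{\bS^{n-1}}\big(P_{z,c}(\theta,t)^{-k}-P_{z,c}(\theta,-t)^{-k}\big)d\theta.
\]
By \eqref{pos}, $G$ is bounded. The quotients $(\Phi(\theta,t)-\Phi(\theta,-t))/t$ are bounded, do not depend on $(z,c)$, and tend to $2\vp_0$ almost everywhere by \eqref{der}. Hence, uniformly on the cylinder,
\[
\lim_{t\downarrow0}\frac{G(t)}{t}=k\int_{\bS^{n-1}}(c-2\vp_0)\big(\vp_\infty-\langle z,\theta\rangle\big)^{-k-1}d\theta.
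\]
At $z=0$, this limit is a positive multiple of $c-2a$. If $\rho$ is small, there are therefore $\beta,t_0>0$ such that $G(t)\ge\beta t$ whenever $c=3a$, $|z|\le\rho$ and $0\le t\le t_0$. It follows that
\[
Y(z,3a)\ge\beta\ve\int_0^{\arctan(t_0/\ve)}\sin^2\alpha\,\cos^{n-k-2}\alpha\,d\alpha-C(\ve/t_0)^{n-k}.
\]
The first term has order $\ve$ if $n-k\ge2$, and order $\ve\log(1/\ve)$ if $n-k=1$. In both cases $Y(z,3a)>0$ for small $\ve$. The same argument gives $Y(z,\frac32a)<0$.

Together with \eqref{side}, these signs show that the linear homotopy from $(X,Y)$ to $(z,c-2a)$ has no zero on the boundary of the cylinder. The claim follows from the homotopy invariance of the Brouwer degree.

Now choose $\rho_j\downarrow0$, $\ve_j\downarrow0$ and corresponding zeros $(z_j,c_j)$. The resulting functions $\Psi$ satisfy (a) and (b), with $2\gamma$ in place of $\gamma$. They satisfy (c) because $\Psi(x,1/\ve_j)=\vp(x)-\langle z_j,x\rangle$.

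It remains to smooth them. Fix $j$. By (a), the vector $\int_{\bS^n}\xi(\Psi-\langle w,\xi\rangle)^{-k}d\xi$ has positive inner product with $w$ on every sufficiently small sphere $|w|=\delta$. This persists if $\Psi$ is replaced by a sufficiently close smooth support function $\widetilde\Psi$. By the degree argument again, $\Psi_j=\widetilde\Psi-\langle w,\cdot\rangle$ satisfies (a) for some $|w|<\delta$. We can thus arrange that $|\Psi_j-\Psi|\le\min\{\ve_j^2,\frac12\Psi\}$ on $\bS^n$, and then (b) and (c) hold as well.
\end{proof}

\begin{lem}\label{L4}
Under the assumptions of Lemma \ref{L3}, Eq. \eqref{E} with $f=\vp^{-k}$ has a convex solution whose Lipschitz constant is bounded in terms of $n$, $k$ and $\vp_\infty$ alone.
\end{lem}

\begin{proof}
Theorem \ref{GM} with $d=n$ gives convex bodies $K_j\subset\R^{n+1}$, which we translate to contain the origin. Their support functions $H_j$ satisfy $\sigma_k(D^2H_j)=\Psi_j^{-k}$ in $\R^{n+1}\setminus\{0\}$.

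Let $d_j$ be the diameter of $K_j$, attained in the unit direction $e_j$. Compare $K_j$ with a segment realizing this diameter. By Lemma \ref{L3}(a) and \eqref{AF},
\[
\frac{d_j}{2}\int_{\bS^n}|\langle\xi,e_j\rangle|\Psi_j^{-k}\le\int_{\bS^n}H_j\Psi_j^{-k}\le C\Big(\int_{\bS^n}\Psi_j^{-k}\Big)^{\frac{k+1}{k}}.
\]
By Lemma \ref{L3}(b), the last integral tends to $\int_{\bS^n}\vp_\infty(x)^{-k}<\infty$, and $\max_{\bS^n}\Psi_j$ tends to $\max_{\bS^{n-1}}\vp_\infty$. Hence $\limsup d_j\le C(n,k,\vp_\infty)$.

The convex functions
\[
u_j(x)=H_j(x,1/\ve_j)-H_j(0,1/\ve_j)
\]
are $d_j$-Lipschitz, so a subsequence converges locally uniformly to a convex function $u$ with the stated Lipschitz bound. By homogeneity,
\[
D^2H_j(x,1/\ve_j)=Q^{\mathsf T}D^2u_j(x)\,Q,
\]
where $Q$ is the $n\times(n+1)$ matrix $(I,-\ve_jx)$. Since $I\le QQ^{\mathsf T}\le(1+\ve_j^2|x|^2)I$ and $D^2u_j\ge0$, we get
\[
\sigma_k(D^2u_j)\le\Psi_j(x,1/\ve_j)^{-k}\le(1+\ve_j^2|x|^2)^k\sigma_k(D^2u_j).
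\]
By Lemma \ref{L3}(c), $\sigma_k(D^2u_j)\to f$ locally uniformly. Thus $u$ solves \eqref{E}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Lemma \ref{L1}, together with Lemma \ref{L2} applied in $E^\perp$, gives (i)$\Rightarrow$(ii)$\Rightarrow$(iii).

Assume (iii). A solution on $E^\perp$, extended to be constant along $E$, is a solution on $\R^n$. So we may suppose $r=n$. Let $M$ be the convex body with support function $\vp_\infty$. It contains the origin in its interior, and it contains every subgradient of $\vp$. Set
\[
g_j(y)=\frac1j+\min_{|x|\le j}\big(\vp(x)-\langle x,y\rangle\big),\qquad
\vp^j(x)=\max_{y\in M}\big(\langle x,y\rangle+g_j(y)\big).
\]
Choosing $y\in\partial\vp(x)$ shows that $\vp^j\ge\vp+1/j$ on $\R^n$. The reverse inequality holds on $B_j$ by the definition of $g_j$. Hence $\vp^j\to\vp$ locally uniformly, and
\[
(\vp^j)_\infty=\vp_\infty,\qquad(\vp^j)_0\ge\vp_0+1/j.
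\]
So $\vp^j$ has the form \eqref{rep}, satisfies \eqref{C1}, and satisfies \eqref{C2} strictly. Lemma \ref{L4} gives convex solutions for $(\vp^j)^{-k}$ with a common Lipschitz constant. After we subtract their values at the origin, a subsequence converges locally uniformly. The limit solves \eqref{E}, by the weak continuity of Hessian measures.
\end{proof}

\section{Regularity and uniqueness of solutions}\label{S4}

Throughout this section $\vp$ is smooth, $r=n$, and (iii) holds. For a convex solution $u$ we write $u_R(x)=u(Rx)/R$. This function solves \eqref{E} with $f_R(x)=R^kf(Rx)$ in place of $f$.

\begin{lem}\label{L5}
Every convex solution $u$ is smooth, and $D^2u>0$. The closure $K$ of $Du(\R^n)$ is a convex body whose $k$-th area measure is $c_{n,k}\vp_\infty^{-k}d\theta$. Moreover, $u_R$ converges locally uniformly to its support function $h_K$ as $R\to\infty$.
\end{lem}

\begin{proof}
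Let $K$ be the closure of $\partial u(\R^n)$, which is a convex set. If $K$ lay in a hyperplane, then $u$ minus a linear function would be constant in the normal direction. The same would hold for $f$, contrary to $r=n$. So $K$ has interior points. After subtracting a linear function, we may assume that all sublevel sets of $u$ are bounded.

Fix $t>\min u$, and exhaust $\{u<t\}$ by smooth uniformly convex domains. By Proposition \ref{PDE}(a), the admissible solutions $v_j$ with zero boundary values on these domains converge locally uniformly to $u-t$. Apply the interior gradient estimate, and then Proposition \ref{PDE}(b) with $w$ a negative constant. This gives local bounds for $D^2v_j$. The Evans-Krylov and Schauder estimates show that $u$ is smooth in $\{u<t\}$, and $t$ is arbitrary. Since $Du(\R^n)$ contains the interior of $K$, the Hessian is nonsingular somewhere. Proposition \ref{PDE}(c) gives $D^2u>0$ everywhere.

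Next we use the Cauchy-Kubota formula of Colesanti-Ludwig-Mussnig \cite{CLM}. For weights approximating the indicator function of $B_R$, it gives
\[
R^{k-n}\int_{B_R}\sigma_k(D^2u)=c\int_{G(n,k)}\int_{B_R\cap F}\det D^2(u|_F)\,dx\,dF,
\]
where $G(n,k)$ is the Grassmannian of $k$-dimensional subspaces and $c=c(n,k)>0$. The left side is bounded, because $f\le C|x|^{-k}$. The inner integral on the right increases to the volume of the projection of $K$ onto $F$. If $K$ were unbounded, this volume would be infinite for almost every $F$. Hence $K$ is compact, and $u_R\to h_K$ locally uniformly.

By weak continuity, the $k$-th Hessian measure of $h_K$ is $\vp_\infty^{-k}dx$. The Hessian measure of a support function is, in polar coordinates $(\rho,\theta)$, a constant multiple of the product of $\rho^{n-k-1}d\rho$ and the $k$-th area measure. This is clear for smooth support functions, and follows in general by approximation. It identifies the area measure of $K$.
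\end{proof}

Uniqueness rests on a Liouville property for the equation linearized at the asymptotic cone.

\begin{lem}\label{L6}
Let $h$ be a smooth support function on $\bS^{n-1}$ with $b=\nabla^2h+hI>0$, extended homogeneously. Suppose that
\[
\sigma_k^{ij}(D^2h)W_{ij}=0\quad\text{in }\R^n\setminus\{0\},\qquad|W(x)|\le C(1+|x|)\log(2+|x|).
\]
Then $W$ is affine.
\end{lem}

\begin{proof}
We have $\sum_i\sigma_k^{ii}(b)=(n-k)\sigma_{k-1}(b)$. So in polar coordinates the equation reads
\[
\sigma_{k-1}(b)\big(\rho^2W_{\rho\rho}+(n-k)\rho W_\rho\big)+\sigma_k^{ij}(b)\nabla_{ij}W=0.
\]
The tensor $\sigma_k^{ij}(b)$ is divergence-free on the sphere. Hence $L=-\sigma_{k-1}(b)^{-1}\sigma_k^{ij}(b)\nabla_{ij}$ is elliptic, nonnegative and self-adjoint with respect to $\sigma_{k-1}(b)\,d\theta$. Constants have eigenvalue $0$, and linear functions have eigenvalue $n-k$.

The quadratic form in Lemma \ref{LAF} equals $\int\phi\,(n-k-L)\phi\;\sigma_{k-1}(b)$. It is nonnegative on the span of the eigenfunctions with eigenvalues at most $n-k$. Any function in this span satisfies the constraint of Lemma \ref{LAF} after a constant is added, and must then be linear. So the span consists of the restrictions of affine functions.

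The coefficient $w(\rho)$ of $W$ along an eigenfunction with eigenvalue $\lambda$ solves
\[
\rho^2w''+(n-k)\rho w'=\lambda w.
\]
It is bounded near zero, so it is a multiple of $\rho^\alpha$, where $\alpha\ge0$ and $\alpha(\alpha+n-k-1)=\lambda$. If $\lambda>n-k$, then $\alpha>1$, and the growth bound forces $w=0$. The remaining terms form an affine function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The first assertion follows from Lemma \ref{L5} and the Aleksandrov-Fenchel-Jessen theorem.

Now make the additional assumptions, and let $u^0,u^1$ be convex solutions. After we add linear functions, $u^0_R$ and $u^1_R$ converge to the same support function $h$. By Theorem \ref{GM} with $d=n-1$ and the Aleksandrov-Fenchel-Jessen theorem, $h$ is smooth on the sphere and $\nabla^2h+hI>0$.

We first improve the convergence. On compact subsets of $\R^n\setminus\{0\}$, the functions $f_R$, $R\ge1$, are uniformly bounded in $C^2$ and bounded away from zero. Fix $x_0\ne0$ and $\delta=|x_0|/2$. The matrix $D^2h$ is nonnegative of rank $n-1\ge k$. So for small $\ve>0$ the function
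\[
\tilde h=h-\ve|x-x_0|^2+\ve\delta^2/2
\]
is admissible in the ball of radius $\delta$ about $x_0$. For large $R$, we have $\tilde h<u^i_R$ on the boundary of this ball, and $\tilde h-u^i_R\ge\ve\delta^2/8$ for $|x-x_0|\le\delta/2$. Proposition \ref{PDE}(b) and the Evans-Krylov estimate now give
\begin{equation}\label{conv}
u^i_R\to h\quad\text{in }C^2_{\rm loc}(\R^n\setminus\{0\}),\qquad i=0,1.
\end{equation}

The difference $w=u^1-u^0$ satisfies $a^{ij}w_{ij}=0$ in $\R^n$, where
\[
a^{ij}=\int_0^1\sigma_k^{ij}\big((1-t)D^2u^0+tD^2u^1\big)dt
\]
is positive definite. Let $e(R)=\min_\ell\max_{\overline B_R}|w-\ell|$, the minimum being over affine functions. Then $e(R)=o(R)$.

Suppose that $w$ is not affine. By nearly maximizing $e(R)/R$ over $R\ge j$, choose $R_j\ge j$ with $e(R_j)>0$ and
\[
e(\Lambda R_j)\le2\Lambda\,e(R_j)\qquad\text{for all }\Lambda\ge1.
\]
Let $\ell_j$ attain $e(R_j)$, and put $w_j(x)=(w-\ell_j)(R_jx)/e(R_j)$. Comparing the best affine approximations on consecutive dyadic balls gives
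\[
|w_j(x)|\le C(1+|x|)\log(2+|x|),
\]
with $C$ independent of $j$. By \eqref{conv}, the coefficients $R_j^{k-1}a^{pq}(R_jx)$ converge locally uniformly in $\R^n\setminus\{0\}$ to the positive definite matrix $\sigma_k^{pq}(D^2h)$. By interior $W^{2,p}$ estimates, a subsequence of $w_j$ converges locally uniformly there to a function $W$ as in Lemma \ref{L6}. Hence $W$ is affine.

Now $w_j-W$ solves the rescaled linear equation in all of $B_1$, and it tends to zero uniformly on $\partial B_1$. By the maximum principle it tends to zero uniformly on $\overline B_1$. But the uniform distance on $\overline B_1$ from $w_j$ to the affine functions is $1$. This contradiction shows that $u^1-u^0$ is affine.
\end{proof}

\end{document}
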